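\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\one{{\mathbf 1}}
\def\eps{\epsilon}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Rates of convergence for cuboids minimising Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the cuboids of unit measure in $\R^n$ which minimise the $k$'th Dirichlet eigenvalue approach the cube. For $n=3$ we obtain the rate $O(k^{-11/114+\eps})$, by lowering the exponent of the lattice point remainder for arbitrary ellipsoids from $231/158$ to $27/19$. For every $n\ge5$ we determine the optimal rate, which is $k^{-2/n}$, and show that the cube itself is the only minimiser for a positive proportion of all $k$. For $n\le 4$ we prove that the rate $O(k^{-2/n})$ fails.

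\vskip 0.5truecm
\noindent
{\it AMS} 2020 {\it subject classifications.} 35P20, 11P21, 49Q10.
\end{abstract}

\section{Introduction.}\label{Introduction}

Which open set of unit measure in $\R^n$ makes the $k$'th eigenvalue $\lambda_k$ of the Dirichlet Laplacian as small as possible? The answer is classical for $k=1,2$, see \cite{H}, and a quasi-open minimiser exists for every $k$, see \cite{Bu,MP}. Much less is known as $k\to\infty$, where even the leading asymptotics of the minimal value is tied to P\'olya's conjecture, \cite{CE}. More can be said when the competitors are cuboids, because the question then concerns lattice points.

Let $n\ge2$, $\mathcal A=\{a\in(0,\infty)^n:a_1\cdots a_n=1\}$ and $R_a=\prod_j(0,a_j)$. The unit cube corresponds to $\one=(1,\dots,1)$, and we measure the distance to it by $\delta(a)=\max_ja_j-1$. Near $\one$ this is comparable with $|a-\one|$. Put
\[
\lambda_k^*=\min_{a\in\mathcal A}\lambda_k(R_a),\qquad \nu_k=\lambda_k(R_\one).
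\]
For each $k$ let $a_k^*$ be an arbitrary minimiser, and let $\delta_k=\delta(a_k^*)$.

That $\delta_k\to0$ was proved by Antunes and Freitas \cite{AF} for $n=2$, by van den Berg and Gittins \cite{vdBG} for $n=3$, and by Gittins and Larson \cite{GL} for all $n$. Related stretching problems for convex bodies were solved in \cite{LL,Ma}. The known rates come from the remainder
\[
P_A(X)=\#\{x\in\Z^n:|A^{-1}x|^2\le X\}-\omega_nX^{n/2},\qquad A\in SL_n(\R),
\]
where $\omega_n$ is the measure of the unit ball. We identify $a\in\mathcal A$ with a diagonal matrix. It was shown in \cite{vdBG,GL} that
\begin{equation}\label{old}
\delta_k=O\big(k^{-(n-1-\beta)/(2n)}\big)
\end{equation}
if $P_a(X)=O(X^{\beta/2})$ uniformly on compact subsets of $\mathcal A$.

For $n\ge5$ the least such $\beta$ is $n-2$, by a theorem of G\"otze \cite{Go}. So \eqref{old} gives $O(k^{-1/(2n)})$ and cannot give more. For $n=3$, M\"uller's exponent $\frac{63}{43}+\eps$ from \cite{Mu} is used in \cite{vdBG}. The best exponent for general ellipsoids that we know of is Guo's $\frac{231}{158}=1.462\ldots$, \cite{Gu}, which corresponds to $k^{-85/948}$. Smaller exponents are known for the sphere \cite{HB,BK}, for rational ellipsoids \cite{CCU} and for bodies of revolution \cite{Ch}. These cannot be inserted in \eqref{old}. Although $\beta$ is introduced in \cite{vdBG} by way of the sphere, the proof there applies it to the unknown ellipsoids determined by $a_k^*$; the required uniformity is made explicit in \cite{GL}.

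Our first result improves the rate in $\R^3$.

\begin{theorem}\label{T1}
Let $n=3$ and $\eps>0$.
\begin{enumerate}
\item[\textup{(i)}] $P_A(X)=O(X^{27/38+\eps})$ as $X\to\infty$, uniformly for $A$ in compact subsets of $SL_3(\R)$.
\item[\textup{(ii)}] $\delta_k=O(k^{-11/114+\eps})$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

Thus any $\beta>\frac{27}{19}=1.421\ldots$ is admissible. In dimensions $n\ge5$ we find the exact order of convergence. The exponent is four times the one given by \eqref{old}.

\begin{theorem}\label{T2}
Let $n\ge5$. There are constants $C,c>0$, depending only on $n$, such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] $\delta_k\le Ck^{-2/n}$ for all $k\in\N$.
\item[\textup{(ii)}] For all $k$ in a set of positive lower density, every minimiser satisfies $\delta_k\ge ck^{-2/n}$.
\item[\textup{(iii)}] For all $k$ in another set of positive lower density, the unit cube is the only minimiser.
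\end{enumerate}
\end{theorem}

The restriction on the dimension is necessary.

\begin{theorem}\label{T3}
Let $n\in\{2,3,4\}$, and put $L_2(x)=(x\log x)^{1/4}$, $L_3(x)=(\log x)^{1/2}$, $L_4(x)=\log\log x$. Then
\[
\limsup_{k\to\infty}\frac{\nu_k-\lambda_k^*}{L_n(k)}>0,\qquad
\limsup_{k\to\infty}\frac{k^{2/n}\delta_k}{L_n(k)}>0 .
\]
\end{theorem}

Hence $\delta_k=O(k^{-2/n})$ if and only if $n\ge5$. Gittins and Larson proved that $\nu_k-\lambda_k^*$ is bounded for $n\ge5$, and left open whether this is so for $n<5$. Theorem~\ref{T3} shows that it is not. We do not determine the true order of $\delta_k$ for $n\le4$, and we give no new upper bound for $n=2$ or $n=4$.

The proof of Theorem~\ref{T1} uses van der Corput differencing, as do \cite{Mu,Gu}. We difference once, over a three-dimensional set of shifts. The resulting sums are locally theta sums, which we bound on average by the lattice methods of \cite{EMM,Go,BGHM}.

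The bound \eqref{old} comes from comparing the optimal cuboid with the cube. For Theorem~\ref{T2} we compare it instead with a cuboid at distance about $k^{-2/n}$ from the cube. The high multiplicities of the cube allow such a cuboid to gain $\gg X^{n/2-1}$ eigenvalues below $\pi^2X$, relative to the smooth part of the counting function. Cuboids which tend to the cube more slowly gain only $o(X^{n/2-1})$.

Section~\ref{count} collects facts about counting functions. Theorem~\ref{T1} is proved in Sections~\ref{key3} and \ref{pf1}, Theorem~\ref{T2} in Sections~\ref{key5} and \ref{pf2}, and Theorem~\ref{T3} in Section~\ref{pf3}. We write $e(t)=e^{2\pi it}$, and $\{t\}$ for the fractional part of $t$. Implied constants may depend on $n$, on $\eps$, on fixed test functions, and on the compact set in which $a$ or $A$ lies.

\section{The counting functions.}\label{count}

Let $|x|_a^2=\sum_jx_j^2/a_j^2$ and $N_a(X)=\#\{x\in\N^n:|x|_a^2\le X\}$. The eigenvalues of $R_a$ are the numbers $\pi^2|x|_a^2$, $x\in\N^n$. So $\lambda_k(R_a)\le\pi^2X$ if and only if $N_a(X)\ge k$, and
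\begin{equation}\label{mono}
\lambda_k(R_a)\ge(1+\delta(a))^{-2}\nu_k .
\end{equation}
We use from \cite[Theorem 1.1]{GL} that $\delta_k\to0$. It follows that $X_k:=\lambda_k^*/\pi^2\asymp k^{2/n}$. Define
\[
W(X)=\omega_nX^{n/2}-n\omega_{n-1}X^{(n-1)/2}+\tbinom n2\omega_{n-2}X^{n/2-1},
\qquad D(a)=\sum_ja_j^{-1}-n .
\]
Since $D(a)=\sum_j(a_j^{-1}-1+\log a_j)$, we have $D(a)\asymp\delta(a)^2$ near $\one$.

\begin{lemma}\label{Lcount}
For $X\ge1$ and $a$ in a compact subset of $\mathcal A$,
\[
2^nN_a(X)=W(X)+P_a(X)-\omega_{n-1}D(a)X^{(n-1)/2}
+O\big((\delta(a)+X^{1/n-1/2})X^{n/2-1}\big).
\]
\end{lemma}

\begin{proof}
By inclusion--exclusion, $2^nN_a(X)$ is the sum over $I\subset\{1,\dots,n\}$ of $(-1)^{|I|}$ times the number of $x\in\Z^n$ with $|x|_a^2\le X$ and $x_j=0$ for $j\in I$. The corresponding section has measure $\omega_{n-|I|}X^{(n-|I|)/2}\prod_{j\in I}a_j^{-1}$. For $|I|=1$ we use Landau's classical bound $O(X^{d/2-d/(d+1)})$ for the remainder of a $d$-dimensional ellipsoid, with $d=n-1$. It is uniform on compact sets, see \cite{GL,Ma}. For $|I|=2$ the remainder, and for $|I|\ge3$ the whole count, is $O(X^{(n-3)/2})$.
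\end{proof}

Let $n\ge3$ and $Y_k=X_k-1/k$. For any cuboids $a_k'\to\one$, optimality gives $N_{a_k'}(Y_k)<k\le N_{a_k^*}(X_k)$. Hence, by Lemma~\ref{Lcount},
\begin{equation}\label{compare}
\omega_{n-1}\big(D(a_k^*)-D(a_k')\big)X_k^{(n-1)/2}\le P_{a_k^*}(X_k)-P_{a_k'}(Y_k)+o(X_k^{n/2-1}).
\end{equation}

In low dimensions we use Poisson summation in its usual form. Fix a smooth radial $\varphi\ge0$ with integral $1$, supported in the unit ball, and put
\[
U_A(\rho,\eta)=\sum_{\xi\in A^T\Z^n\setminus\{0\}}\frac{\widehat\varphi(\eta\xi)}{|\xi|^{(n+1)/2}}
\cos\Big(2\pi\rho|\xi|-\frac{(n+1)\pi}4\Big).
\]

\begin{lemma}\label{Lpoisson}
Let $2\le n\le4$, $\rho\ge2$ and $1/\rho\le\eta\le1$. For $A$ in a compact subset of $SL_n(\R)$, and for both choices of sign,
\[
\pm P_A(\rho^2)\le\pm\pi^{-1}(\rho\pm\eta)^{(n-1)/2}U_A(\rho\pm\eta,\eta)+O(\rho^{n-1}\eta).
\]
\end{lemma}

\begin{proof}
Let $\chi_\rho$ be the indicator of the ball of radius $\rho$, and $\varphi_\eta=\eta^{-n}\varphi(\cdot/\eta)$. Then $\chi_{\rho-\eta}*\varphi_\eta\le\chi_\rho\le\chi_{\rho+\eta}*\varphi_\eta$. Sum over $A^{-1}\Z^n$, apply Poisson summation, and use
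\[
\widehat\chi_1(\xi)=\pi^{-1}|\xi|^{-(n+1)/2}\cos\big(2\pi|\xi|-(n+1)\pi/4\big)+O(|\xi|^{-(n+3)/2}).
\]
The error term contributes $O(\rho^{-1/2})$, $O(\log\rho)$ and $O(\rho)$ for $n=2,3,4$ respectively. Each of these is $O(\rho^{n-1}\eta)$, as is the change in volume.
\end{proof}

\section{Key lemmata in three dimensions.}\label{key3}

For a lattice $\Lambda\subset\R^3\times\R^3$, let $\alpha_i(\Lambda)$ be the maximum of $1/\covol(\Delta)$ over its sublattices $\Delta$ of rank $i$, with $\alpha_0=1$. Let $\alpha=\max_i\alpha_i$. If $\ell_1,\dots,\ell_6$ are the successive minima of $\Lambda$, then Minkowski's second theorem gives $\alpha(\Lambda)\asymp\prod_i\max\{1,\ell_i^{-1}\}$. In particular $\alpha(\Lambda)\ll1$ if $\ell_1\gg1$. Moreover, a ball of radius $t\ge1$ about $0$ contains $O(t^6\alpha(\Lambda))$ lattice points, so
\begin{equation}\label{alpha}
\sum_{x\in\Lambda}(1+|x|)^{-7}\ll\alpha(\Lambda).
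\end{equation}
Put $d_r(x,y)=(x/r,ry)$ and $u_s(x,y)=(x,y+sx)$, so that $d_ru_s=u_{r^2s}d_r$.

The next lemma is a variant of the averaging estimates of Buterus, G\"otze, Hille and Margulis \cite{BGHM}. We include a proof, which follows the method of Eskin, Margulis and Mozes \cite{EMM}.

\begin{lemma}\label{Lmarg}
For all $\eps>0$, $r\gg1$ and all lattices $\Lambda$,
\[
\int_0^1\alpha(d_ru_s\Lambda)^{1/2}\,ds\ll r^\eps\alpha(\Lambda)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first show that there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{wedge}
\int_0^1\|d_ru_sp\|^{-1/2}\,ds\le C_0\|p\|^{-1/2},\qquad r\ge1,\quad 0\ne p\in{\textstyle\bigwedge^i}\R^6 .
\end{equation}
As a representation of $SL_2(\R)$, $\bigwedge^i\R^6$ is a sum of irreducibles of highest weight $m\le3$, and it suffices to treat one of them. Realise it on the polynomials of degree at most $m$, with $(d_ru_sp)(z)=r^mp(s+z/r^2)$. Write $p$ as a product of $m$ complex polynomials of degree at most one. Norms of polynomials of bounded degree are multiplicative up to constants. So, by H\"older's inequality, \eqref{wedge} follows from
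\[
\int_0^1\big(r|p_0+p_1s|+|p_1|/r\big)^{-3/2}ds\ll1,\qquad |p_0|+|p_1|=1 .
\]
This is clear if $|p_1|\le\frac14$. Otherwise the integral is $\ll\int_\R(r|s|+1/r)^{-3/2}ds=4r^{-1/2}$.

Fix $r_0\ge2$ with $r_0^\eps\ge C_0+1$. Let $g_s=d_{r_0}u_s$, and let $\kappa\ge1$ bound the norms of all exterior powers of $g_s^{\pm1}$ for $0\le s\le1$. Let $1\le i\le5$, and let the primitive sublattice $\Delta$ attain $\alpha_i(\Lambda)$.

Suppose that no other primitive $\Delta'$ of rank $i$ has $\covol\Delta'\le\kappa^2\covol\Delta$. Then $g_s\Delta$ attains $\alpha_i(g_s\Lambda)$, and \eqref{wedge} gives $\int_0^1\alpha_i(g_s\Lambda)^{1/2}ds\le C_0\alpha_i(\Lambda)^{1/2}$. If there is such a $\Delta'$, we use the inequality
\[
\covol(\Delta\cap\Delta')\covol(\Delta+\Delta')\le\covol\Delta\,\covol\Delta'
\]
from \cite[Section 5]{EMM}. It gives $\alpha_i(g_s\Lambda)\le\kappa^2(\alpha_{i-j}(\Lambda)\alpha_{i+j}(\Lambda))^{1/2}$ for some $j\ge1$.

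Put $\gamma=1/(5\kappa)$ and $f=\sum_{i=0}^6\gamma^{i(6-i)}\alpha_i^{1/2}$. In the second case, $\gamma^{i(6-i)}\alpha_i(g_s\Lambda)^{1/2}\le\kappa\gamma^{j^2}f(\Lambda)\le f(\Lambda)/5$. Since $\alpha_0$ and $\alpha_6$ are invariant, we obtain
\[
\int_0^1f(g_s\Lambda)\,ds\le(C_0+1)f(\Lambda)\le r_0^\eps f(\Lambda).
\]
Now iterate $m$ times. We have $g_{s_m}\cdots g_{s_1}=d_{r_0^m}u_s$ with $s=\sum_lr_0^{2-2l}s_l$. For $(s_l)$ uniform in $[0,1]^m$, the variable $s$ has density $1$ on $[\frac12,1]$. Hence $\int_{1/2}^1f(d_{r_0^m}u_s\Lambda)\,ds\le r_0^{m\eps}f(\Lambda)$. Applying this also to $u_{-1/2}\Lambda$ covers $[0,\frac12]$. The lemma follows, since $f\asymp\alpha^{1/2}$ and $r$ is within a bounded factor of some $r_0^m$.
\end{proof}

For the rest of this section $\Gamma=A^T\Z^3$ with $A$ in a compact subset of $SL_3(\R)$, and $\Gamma^*$ is the dual lattice. We call a family of smooth functions \emph{bounded} if the supports lie in a fixed compact set and each derivative is uniformly bounded. Given such a family, $K\ge1$ and a real symmetric matrix $B$, let
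\[
\Theta_K(B)=\sup\Big|\sum_{\xi\in\Gamma}g\Big(\frac{\xi-y}K\Big)e\big(\tfrac12\xi\cdot B\xi+z\cdot\xi\big)\Big|,
\]
the supremum being over $g$ in the family and $y,z\in\R^3$.

\begin{lemma}\label{Ltheta}
If $\|B\|\le2$, $\det B\neq0$ and $\tau\gg1/K$, then
\[
\frac1\tau\int_\tau^{2\tau}\Theta_K(tB)\,dt\ll K^{3/2+\eps}|\det B|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Square the sum, write the two variables as $\xi+l$ and $\xi$, and apply Poisson summation in $\xi$. With \eqref{alpha} this gives
\[
\Theta_K(tB)^2\ll K^3\sum_{l\in\Gamma,\,|l|\ll K}\ \sum_{m\in\Gamma^*}(1+K|tBl-m|)^{-7}\ll K^3\alpha(\Lambda_t),
\]
where $\Lambda_t=\{(l/K,K(tBl-m)):l\in\Gamma,\,m\in\Gamma^*\}$. Let $\Lambda=\Gamma\times B^{-1}\Gamma^*$. Then $\Lambda_t$ is the image of $d_Ku_t\Lambda$ under $(x,y)\mapsto(x,By)$. As $\|B\|\le2$, this map multiplies the covolume of any sublattice by a factor $\gg|\det B|$. So $\alpha(\Lambda_t)\ll|\det B|^{-1}\alpha(d_Ku_t\Lambda)$.

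Let $K_0=\max\{1,1/\tau\}\ll K$. Cover $[\tau,2\tau]$ by $O(\tau K_0^2)$ intervals $[t_0,t_0+K_0^{-2}]$ with $\tau\le t_0\le2\tau$. For $t=t_0+sK_0^{-2}$ we have $d_Ku_t\Lambda=d_{K/K_0}u_s\Lambda'$, where $\Lambda'=d_{K_0}u_{t_0}\Lambda$. By Lemma~\ref{Lmarg}, it remains to check that every non-zero vector
\[
(x,y)=\big(l/K_0,\,K_0(t_0l-B^{-1}m)\big)\in\Lambda'
\]
has length $\gg1$. Note that $|B^{-1}m|\ge|m|/2$. If $\tau\ge1$, then $|x|\gg1$ when $l\ne0$, and $|y|\gg1$ when $l=0$. Let $\tau<1$. If $m=0$, then $|y|\ge|l|\gg1$. If $m\ne0$, then $1\ll|B^{-1}m|=|(t_0/\tau)x-\tau y|\le2|x|+|y|$.
\end{proof}

\begin{lemma}\label{Lsum}
Let $w$ range over a bounded family supported in $\{\frac12\le|y|\le2\}$. If $1\le\rho^{1/3}\le M\le\rho^{5/8}$, then
\[
S:=\sum_{\xi\in\Gamma}w(\xi/M)e(\rho|\xi|)\ll M^{3+\eps}(\rho/M^3)^{3/14}.
\]
\end{lemma}

\begin{proof}
We may assume that $M$ is large. Put $H=(M^3/\rho)^{1/7}$ and $K=H^2$, so that $1\le H\le M^{1/5}$. Averaging over the shifts in $\Gamma$ of length at most $H$ and using the Cauchy--Schwarz inequality, we obtain
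\begin{equation}\label{vdc}
|S|^2\ll\frac{M^3}{H^3}\sum_{h\in\Gamma,\,|h|\le2H}|S_h|,\qquad
S_h=\sum_{\xi\in\Gamma}w\Big(\frac{\xi+h}M\Big)\overline{w\Big(\frac\xi M\Big)}e(\phi_h(\xi)),
\end{equation}
where $\phi_h(y)=\rho(|y+h|-|y|)$. Clearly $S_0\ll M^3$.

Let $h\ne0$. Insert $1=K^{-3}\int g_0((\xi-y)/K)\,dy$ into $S_h$, where $g_0$ is a fixed test function with integral $1$. Only $|y|\asymp M$ contribute. For such $y$ we have $\nabla^j\phi_h(y)\ll\rho HM^{-j}$, and
\[
\nabla^2\phi_h(y)=tB+O(\rho H^2M^{-3}),\qquad tB:=\rho\,(h\cdot\nabla)\nabla^2|y|,\qquad t:=\rho|h|/|y|^2 .
\]
Since $\rho H^2K^2/M^3\le1$ and $\rho HK^3/M^3=1$, each derivative of
\[
z\mapsto\phi_h(y+Kz)-\phi_h(y)-Kz\cdot\nabla\phi_h(y)-\tfrac12K^2\,z\cdot tBz
\]
is uniformly bounded for $|z|\ll1$. This part of the phase can therefore be absorbed in the weight, which then still lies in a bounded family. Thus
\begin{equation}\label{Sh}
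|S_h|\le K^{-3}\int_{|y|\asymp M}\Theta_K(tB)\,dy .
\end{equation}

Let $v=y/|y|$, and write $h/|h|=pv+h'$ with $h'\perp v$. Differentiating $\nabla^2|y|=(I-vv^T)/|y|$ gives
\[
B=-p(I-vv^T)-vh'^T-h'v^T .
\]
So $B$ depends on $y$ only through $v$, $\|B\|\le2$, and $\det B=p(1-p^2)$. As $y$ moves along a ray, $t$ ranges over $O(1)$ dyadic intervals with $t\asymp\rho|h|/M^2$. Hence $tK\gg\rho H^2/M^2=(\rho^5/M^8)^{1/7}\ge1$, and Lemma~\ref{Ltheta} applies to the radial integral in \eqref{Sh}. When $v$ is uniform on the sphere, $p$ is uniform on $[-1,1]$. Therefore
\[
S_h\ll M^3K^{-3/2+\eps}\int_{-1}^1|p(1-p^2)|^{-1/2}dp\ll M^{3+\eps}H^{-3}.
\]
By \eqref{vdc}, $|S|^2\ll M^{6+\eps}H^{-3}$, which is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{T1}.}\label{pf1}

\begin{proof}
Let $\eps$ be small. Apply Lemma~\ref{Lpoisson} with $\eta=\rho^{-11/19}$, so that the error term is $O(\rho^{27/19})$. Split $U_A(\rho\pm\eta,\eta)$ by a smooth partition of unity into pieces with $|\xi|\asymp M$, where $M$ is a power of $2$.

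The pieces with $M\le2\rho^{1/3}$ contribute $O(\rho^{1/3})$ trivially. Those with $M>\rho^{11/19+\eps}$ contribute $O(1)$, by the rapid decay of $\widehat\varphi$. Each remaining piece is $M^{-2}$ times the real part of a sum as in Lemma~\ref{Lsum}, since $\frac{11}{19}<\frac58$. It is therefore
\[
\ll M^{5/14+\eps}\rho^{3/14}\ll\rho^{8/19+2\eps}.
\]
Hence $P_A(\rho^2)\ll\rho^{27/19+3\eps}$, which proves (i).

By (i) and \eqref{compare} with $a_k'=\one$, we have $\delta_k^2X_k\ll X_k^{27/38+\eps}$. Since $X_k\asymp k^{2/3}$, (ii) follows.
\end{proof}

\section{Key lemmata for $n\ge5$.}\label{key5}

In this section and the next, $n\ge5$ and $c_n=n\omega_n/2$. Given $a\in\mathcal A$ and $X$, define $b=b(a,X)\in\R^n$ by
\[
a_j^{-2}=e^{b_j/X}.
\]
Then $\sum_jb_j=0$, and $|b|:=\max_j|b_j|\asymp X\delta(a)$ for $a$ near $\one$. For a unit vector $v$ let $E_b(v)=\sum_jb_jv_j^2$, and let $\langle\cdot\rangle$ denote the mean over $v$. Then $\langle E_b\rangle=0$, and the distribution of $E_b$ has no atoms if $b\ne0$. We have
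\begin{equation}\label{mu}
\mu_b(r):=\langle e(rE_b)\rangle\ll(1+|r||b|)^{-1/2}.
\end{equation}
Indeed, choose $i,j$ with $b_i-b_j\ge|b|$. The mean over rotations in the $(i,j)$-plane has modulus $|J_0(\pi r(b_i-b_j)(v_i^2+v_j^2))|$, and $\langle(v_i^2+v_j^2)^{-1/2}\rangle$ is finite.

For a rational $r$ with denominator $q$, let $G(r)=q^{-1}\sum_{x\bmod q}e(rx^2)$, so that $|G(r)|\le(2/q)^{1/2}$. For $r\ne0$ put $\psi(r)=-G(r)^n/(2\pi ir)$. There are $O(qs)$ rationals with denominator $q$ and $s\le|r|<2s$, and there are none unless $q>1/(2s)$. Hence
\begin{equation}\label{psi}
\sum_{s\le|r|<2s}|\psi(r)|\ll\min\{1,s^{n/2-2}\},\qquad s>0.
\end{equation}
Define the real functions
\[
\sigma(m)=\sum_{r\in\Q\cap(0,1)}\frac{G(r)^ne(-rm)}{1-e(r)},\qquad
\Psi(u)=\tfrac12-\{u\}+\sigma(\lfloor u\rfloor),\qquad
F(u,b)=\langle\Psi(u-E_b)\rangle .
\]
The series for $\sigma$ converges absolutely, since $\sum_qq^{1-n/2}\log(2q)<\infty$. Expanding $\frac12-\{u\}$ and $e(r\{u\})$ in their boundedly convergent Fourier series, we find that $\Psi(u)=\sum_{r\ne0}\psi(r)e(-ru)$ for $u\notin\Z$, the terms being grouped in classes modulo $1$. Consequently
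\begin{equation}\label{F}
F(u,b)=\sum_{r\in\Q\setminus\{0\}}\psi(r)\mu_b(r)e(-ru),\qquad b\ne0 .
\end{equation}
By \eqref{mu} and \eqref{psi}, for each $b_0>0$ this series has a summable majorant valid for all $u$ and all $|b|\ge b_0$. So these functions $F(\cdot,b)$ are uniformly equicontinuous, and
\begin{equation}\label{decay}
\sup_u|F(u,b)|\to0,\qquad|b|\to\infty .
\end{equation}

The following formula is classical for $b=0$, see \cite{Wa}. Its proof is an application of the circle method to forms with real coefficients, in the spirit of \cite{BeG,Go}.

\begin{lemma}\label{Lprofile}
Fix $b_0>0$. Let $X\to\infty$ and $a\to\one$ in such a way that $b=b(a,X)$ satisfies $b=0$ or $|b|\ge b_0$. Then
\[
P_a(X)=c_nX^{n/2-1}\big(F(X,b)+o(1)\big).
\]
\end{lemma}

\begin{proof}
By passing to subsequences we may assume that $b$ converges or $|b|\to\infty$. Let $T(u)=\#\{x\in\Z^n:|x|_a^2\le u\}$. Fix $0<\eta<\frac14$ and an even smooth $\kappa\ge0$ with integral $1$, supported in $[-\eta,\eta]$. We shall prove that for $|Y-X|\le1$,
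\begin{equation}\label{smooth}
(T*\kappa)(Y)=\omega_nY^{n/2}+c_nX^{n/2-1}\Big(\sum_{r\ne0}\psi(r)\mu_b(r)\widehat\kappa(r)e(-rY)+o(1)\Big).
\end{equation}
The series equals $(F(\cdot,b)*\kappa)(Y)$. For $|b|\ge b_0$ the lemma then follows from $(T*\kappa)(X-\eta)\le T(X)\le(T*\kappa)(X+\eta)$ and equicontinuity, on letting $\eta\to0$. For $b=0$ take $Y=\lfloor X\rfloor+\frac12$, so that $(T*\kappa)(Y)=T(X)$ and $(\Psi*\kappa)(Y)=\sigma(\lfloor X\rfloor)$.

Put $\gamma_j=a_j^{-2}$, $z=X^{-1}-2\pi it$ and $\theta(z)=\sum_{x\in\Z}e^{-zx^2}$. Laplace inversion gives
\begin{equation}\label{laplace}
(T*\kappa)(Y)=\int_\R\prod_j\theta(\gamma_jz)\,e^{zY}\tilde\kappa(z)\,\frac{dt}z,\qquad
\tilde\kappa(z)=\int\kappa(u)e^{-zu}du\ll(1+|t|)^{-3}.
\end{equation}
For a rational $r$ with denominator $q$, and $\zeta=\gamma_jz+2\pi ir$, Poisson summation gives
\begin{equation}\label{transf}
\theta(\gamma_jz)=\Big(\frac\pi\zeta\Big)^{1/2}\Big(G(r)+O\Big(q^{-1/2}\sum_{m\ge1}\exp\Big(-\frac{\pi^2m^2\gamma_j}{Xq^2|\zeta|^2}\Big)\Big)\Big).
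\end{equation}

\emph{The range $|t|\le2X^{-1/2}$.} By \eqref{transf} with $r=0$, and since $\prod_j\gamma_j=1$, the product in \eqref{laplace} is $(\pi/z)^{n/2}(1+O(e^{-c/(X|z|^2)}))$ for some $c>0$. The error term contributes $O(X^{n/4})$. Extending the integral of the main term to $\R$ also costs $O(X^{n/4})$. The extended integral is $(\omega_nu_+^{n/2}*\kappa)(Y)$. So this range contributes $\omega_nY^{n/2}+o(X^{n/2-1})$.

\emph{Bounds for $|t|>2X^{-1/2}$.} By Dirichlet's theorem, choose $r_j$ with denominator $q_j\le X^{1/2}$ and $|\gamma_jt-r_j|\le q_j^{-1}X^{-1/2}$. Then $r_j\ne0$ and $|r_j|\asymp|t|$. By \eqref{transf},
\[
|\theta(\gamma_jz)|\ll X^{1/2}V_j^{-1/2},\qquad V_j=q_j(1+X|\gamma_jt-r_j|).
\]
Let $\nu=\frac n2-\frac14>2$. Summing over the possible values of $r_j$, we get
\[
\int_{|t|>2X^{-1/2}}\frac{V_j^{-\nu}\,dt}{|t|(1+|t|)^2}\ll\frac1X\sum_qq^{1-\nu}\log(2q)\ll\frac1X .
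\]
Also $\prod_jV_j^{-1/2}\le(\max_jV_j)^{-1/4}\sum_jV_j^{-\nu}$. Fix a large $Z$, and let $\mathcal M$ be the set of $t$ with $2X^{-1/2}<|t|\le Z$ and $\max_jV_j\le Z$. Over the rest of the present range, the integral of the modulus of the integrand in \eqref{laplace} is $O(Z^{-1/4}X^{n/2-1})$.

Let $t\in\mathcal M$. The $r_j$ have denominators at most $Z$, and their differences tend to $0$ because $a\to\one$. So eventually they all equal one rational $r\neq0$. Then $|t|\gg1/Z$ and $|\gamma_i-\gamma_j||t|\le2Z/X$, whence $|b|\ll Z^2$. If $|b|\to\infty$, then $\mathcal M$ is eventually empty for every $Z$. The series in \eqref{smooth} tends to $0$ by \eqref{decay}, and \eqref{smooth} follows.

\emph{The case of bounded $b$.} Now $\mathcal M$ lies in the union of the intervals $|t-r|\le Z'/X$, where $r$ runs over a fixed finite set of non-zero rationals and $Z'$ is fixed. We are free to enlarge this set and $Z'$. On such an interval put $t=r+y/X$. Then $X\zeta=1-2\pi i(y+rb_j)+o(1)$ in \eqref{transf}. So the interval contributes
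\[
X^{n/2-1}\Big(\psi(r)\widehat\kappa(r)e(-rY)\int_{-Z'}^{Z'}I(y)e^{1-2\pi iy}\,dy+o(1)\Big),
\]
where, by a Gaussian integral in polar coordinates,
\[
I(y)=\prod_j\Big(\frac\pi{1-2\pi i(y+rb_j)}\Big)^{1/2}
=c_n\int_0^\infty s^{n/2-1}e^{-s}\mu_b(rs)e(ys)\,ds .
\]
Fourier inversion at $s=1$ gives $\int_\R I(y)e^{1-2\pi iy}dy=c_n\mu_b(r)$. We now let $X\to\infty$, then $Z'\to\infty$, then exhaust $\Q\setminus\{0\}$, and finally let $Z\to\infty$. This proves \eqref{smooth}.
\end{proof}

The next lemma provides the cuboid with which we compare. The difficulty is that it must hold for every $u$. This is delicate for $n=5$, where the low frequencies in \eqref{F} are as large as the oscillation that we wish to detect.

\begin{lemma}\label{Lpos}
Let $b^0=(1-n,1,\dots,1)$. There are $S\ge1$ and $c_0>0$ such that for every $u\in\R$ there is an $s\in[S,2S]$ with $F(u,sb^0)\ge c_0$.
\end{lemma}

\begin{proof}
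Let $S$ be large and $s\in[S,2S]$. Put $\eps_S=1$ if $n=5$, and $\eps_S=S^{-1/2}$ if $n\ge6$. By \eqref{psi},
\begin{equation}\label{low}
S^{1/2}\sum_{0<|r|<1/S}|\psi(r)|+S^{-1}\sum_{|r|\ge1/S}|\psi(r)||r|^{-3/2}\ll\eps_S .
\end{equation}
We have $E_{sb^0}=s-nsv_1^2$, and $v_1$ has density proportional to $(1-v_1^2)^{(n-3)/2}$. So by stationary phase there is a $C_1>0$ such that, for $|r|\ge1/S$,
\[
\mu_{sb^0}(r)=e(rs)\Big(C_1|rs|^{-1/2}e^{-i\pi\sgn(r)/4}+O(|rs|^{-3/2})\Big).
\]
Put $\psi_1(r)=\psi(r)|r|^{-1/2}e^{-i\pi\sgn(r)/4}$. Then \eqref{F} and \eqref{low} give
\begin{equation}\label{half}
s^{1/2}F(u,sb^0)=C_1\sum_{|r|\ge1/S}\psi_1(r)e(r(s-u))+O(\eps_S).
\end{equation}

Let $Q$ be a product of distinct primes $\equiv1\pmod4$, and let $S\ge2Q$. We average \eqref{half} over $s\in[S,2S]\cap(u+Q\Z)$. The mean of $e(r(s-u))$ is $1$ if $rQ\in\Z$. Otherwise it is $O(Q/(S\|rQ\|))$, where $\|\cdot\|$ is the distance to $\Z$.

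For $|r|\le1/(2Q)$ this bound is $O(1/(S|r|))$. By \eqref{low}, these terms contribute $O(\eps_S)$, with a constant independent of $Q$. The series over $|r|>1/(2Q)$ converges absolutely. So, for fixed $Q$ and $S\to\infty$, its mean tends to
\[
\Sigma_Q=\sum_{r\ne0,\ rQ\in\Z}\psi_1(r),
\]
uniformly in $u$. Thus the mean of $s^{1/2}F(u,sb^0)$ is $C_1\Sigma_Q+O(\eps_S)+o(1)$.

If $q\mid Q$ and $(l,q)=1$, then $G(\pm l/q)=\big(\frac lq\big)q^{-1/2}$, with the Jacobi symbol. Pairing $r$ with $-r$, and bounding an Euler product from below, we obtain
\[
\Sigma_Q=\frac1{\sqrt2\,\pi}\sum_{q\mid Q}q^{(3-n)/2}\sum_{l\ge1}\Big(\frac lq\Big)^nl^{-3/2}
\ge\frac1{\sqrt2\,\pi\,\zeta(3/2)}\sum_{q\mid Q}q^{(3-n)/2}.
\]
If $n\ge6$, we take $Q=1$. If $n=5$, the last sum is $\prod_{p\mid Q}(1+1/p)$, which can be made arbitrarily large. We then fix $Q$ so that $C_1\Sigma_Q$ exceeds the term $O(\eps_S)=O(1)$ by at least $1$. In either case we can fix $S$ so that the mean of $s^{1/2}F(u,sb^0)$ exceeds a positive constant independent of $u$.
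\end{proof}

\section{Proof of Theorem~\ref{T2}.}\label{pf2}

\noindent{\it Proof of Theorem~\ref{T2}(i).}
Apply Lemma~\ref{Lpos} with $u=Y_k$, and define $a_k'$ by $b(a_k',Y_k)=sb^0$. Then $D(a_k')\ll X_k^{-2}$. By Lemma~\ref{Lprofile}, $P_{a_k'}(Y_k)\ge c_nX_k^{n/2-1}(c_0+o(1))$. Since $D(a_k^*)\ge0$, \eqref{compare} gives
\[
P_{a_k^*}(X_k)\ge c_nX_k^{n/2-1}(c_0+o(1)).
\]
Suppose that $X_k\delta_k\to\infty$ along a subsequence. Then $|b(a_k^*,X_k)|\to\infty$, while $a_k^*\to\one$. Lemma~\ref{Lprofile} and \eqref{decay} give $P_{a_k^*}(X_k)=o(X_k^{n/2-1})$, a contradiction. So $X_k\delta_k$ is bounded. The choice of minimisers was arbitrary, so the bound holds for all of them.\qed

\medskip
For the remaining parts we note two consequences of Lemmata~\ref{Lcount} and \ref{Lprofile}. If $|b(a,X)|$ stays between two positive constants, then
\begin{equation}\label{diff}
N_a(X)-N_\one(X)=2^{-n}c_nX^{n/2-1}\big(F(X,b)-\Psi(X)+o(1)\big).
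\end{equation}
For integers $m\to\infty$,
\begin{equation}\label{mult}
N_\one(m)-N_\one(m-1)=2^{-n}c_nm^{n/2-1}\big(\mathfrak S(m)+o(1)\big),
\end{equation}
where
\[
\mathfrak S(m)=1+\sigma(m)-\sigma(m-1)=\sum_{r\in\Q\cap[0,1)}G(r)^ne(-rm).
\]
This is the singular series for sums of $n$ squares. It satisfies $\mathfrak S(m)\asymp1$ for $n\ge5$, see \cite[Chapter 4]{Va}. Let $\mathcal K_m$ be the set of $k$ with $N_\one(m-1)<k\le N_\one(m)$. For these $k$ we have $\nu_k=\pi^2m$, and $\#\mathcal K_m\asymp m^{n/2-1}$ for large $m$.

\medskip
\noindent{\it Proof of Theorem~\ref{T2}(ii).}
Let $X=m-\frac14$, and choose $a$ with $b(a,X)=(\frac12,-\frac12,0,\dots,0)$. On $[m-1,m+1)$ the function $\Psi$ has slope $-1$ and a single jump, of size $\mathfrak S(m)$, at $m$. Since $|E_b|\le\frac12$ and $\langle E_b\rangle=0$,
\[
F(X,b)-\Psi(X)=\mathfrak S(m)\big\langle1_{\{E_b\le-1/4\}}\big\rangle\gg1 .
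\]
By \eqref{diff}, there is a $c>0$ such that $\lambda_k^*\le\pi^2(m-\frac14)$ for the first $\lfloor cm^{n/2-1}\rfloor$ elements $k$ of $\mathcal K_m$, for all large $m$. For these $k$, \eqref{mono} gives $\delta_k\gg1/m\asymp k^{-2/n}$. They form a set of positive lower density.\qed

\medskip
\noindent{\it Proof of Theorem~\ref{T2}(iii).}
By (i) there is a $C_2\ge1$ such that $|b(a,m)|\le C_2$ for every minimiser $a$ of $\lambda_k$ with $k\in\mathcal K_m$. The function $b\mapsto\langle\{-E_b\}\rangle$ is continuous and positive for $b\ne0$. Let $\gamma>0$ be its minimum over $\frac14\le|b|\le C_2$, $\sum_jb_j=0$. Since $\sigma$ is a uniform limit of periodic functions, there is an infinite arithmetic progression of integers $m$ on which $\sigma(m)>\sup\sigma-\gamma/2$. We claim that there is a $c>0$ such that, for all large $m$ in this progression,
\begin{equation}\label{loss}
N_a(m)\le N_\one(m)-cm^{n/2-1}\qquad\text{whenever }0<|b(a,m)|\le C_2 .
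\end{equation}

If $|b|\ge\frac14$, then $F(m,b)\le\frac12-\gamma+\sup\sigma\le\Psi(m)-\gamma/2$, and \eqref{loss} follows from \eqref{diff}.

Let $0<|b|<\frac14$. If $|x|^2\ge m+1$, then $|x|_a^2\ge e^{-1/(4m)}(m+1)>m$. If $|x|^2=m$, then the mean of $|\cdot|_a^2$ over the $n$ cyclic shifts of $x$ is $\frac mn\sum_ja_j^{-2}$. This exceeds $m$, by the arithmetic--geometric mean inequality. So at least one point of each cyclic orbit on the sphere $|x|^2=m$ is not counted by $N_a(m)$. Hence $N_a(m)\le N_\one(m)-\#\mathcal K_m/n$, and \eqref{loss} follows from \eqref{mult}.

Now let $k\in\mathcal K_m$ with $k>N_\one(m)-cm^{n/2-1}$. A minimiser $a$ has $\lambda_k(R_a)\le\nu_k=\pi^2m$, that is, $N_a(m)\ge k$. By \eqref{loss}, $a=\one$. As $m$ runs through the progression, these $k$ form a set of positive lower density.\qed

\section{Proof of Theorem~\ref{T3}.}\label{pf3}

Let $2\le n\le4$. We first show, by averaging, that some cuboid always comes close to the smooth count $W$.

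\begin{lemma}\label{Lavg}
For every large $\rho$ there is an $a\in\mathcal A$ such that
\[
2^nN_a(\rho^2)\ge W(\rho^2)-O(\rho^{n-2}+\rho^{(n-1)/2}).
\]
\end{lemma}

\begin{proof}
Let $h=\rho^{-1/2}$ and $a_j=e^{hs_j}$. We average over $s$ against a fixed smooth, compactly supported probability density on the hyperplane $\sum_js_j=0$. Here $\rho^{n-1}D(a)\ll\rho^{n-2}$. By Lemma~\ref{Lcount}, and Lemma~\ref{Lpoisson} with $\eta=1/\rho$, it suffices to show that the mean of $U_a(\rho-\eta,\eta)$ is $O(1)$.

Write $\xi=(a_jm_j)_j$ with $m\in\Z^n\setminus\{0\}$, and put $g(m)=\max_j|m_j|-\min_j|m_j|$. Let $C$ be a large constant. The number of $m$ with $|m|\asymp M$ and $g(m)\le Ch|m|$ is $O(M(1+hM)^{n-1})$. Trivially, these terms contribute
\[
\ll\sum_{M=1,2,4,\dots}\big(M^{-(n-1)/2}+(M/\rho)^{(n-1)/2}\big)(1+M/\rho)^{-n}\ll1 .
\]

For any other $m$ we have $g(m)\ge1$ and $g(m)>Ch|m|$. Let $|m_i|$ be maximal and $|m_j|$ minimal. Then
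\[
(\partial_{s_i}-\partial_{s_j})\,\rho|\xi|=\rho h\,\frac{\xi_i^2-\xi_j^2}{|\xi|}\asymp\rho h\,g(m)\ge\rho^{1/2}.
\]
The higher derivatives of $\rho|\xi|$ are $O(\rho h^2|m|)=O(\rho h\,g(m))$. Repeated integration by parts therefore gains any power of $\rho$. The amplitude and its derivatives decay rapidly for $|m|>\rho$, so these terms contribute $O(1)$ in total.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T3}.}
There are $c>0$ and arbitrarily large $X$ with
\[
P_\one(X)\le-cX^{n/2-1}L_n(X).
\]
This is due to Hardy for $n=2$, to Szeg\H{o} for $n=3$, and to Adhikari and P\'etermann \cite{AP} for $n=4$; see \cite[(1.8), (2.6), (2.12)]{IKKN}. For such $X$ let $Y=X-c'L_n(X)$, where $c'>0$ is so small that $W(X)-W(Y)\le\frac c2X^{n/2-1}L_n(X)$. Take $a$ from Lemma~\ref{Lavg} with $\rho^2=Y$. The error terms in that lemma, and in Lemma~\ref{Lcount} for the cube, are $o(X^{n/2-1}L_n(X))$. Hence $N_a(Y)>N_\one(X)$ when $X$ is large.

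Let $k=N_\one(X)+1\asymp X^{n/2}$. Then $\lambda_k^*\le\pi^2Y$ and $\nu_k>\pi^2X$. So $\nu_k-\lambda_k^*\gg L_n(k)$, and \eqref{mono} gives $\delta_k\gg L_n(X)/X\asymp k^{-2/n}L_n(k)$.\qed

\medskip
A gap remains in three dimensions, between the lower bound $k^{-2/3}(\log k)^{1/2}$ along a subsequence and the upper bound $k^{-11/114+\eps}$. The conjectural estimate $P_a(X)=O(X^{1/2+\eps})$, if uniform in $a$, would give $\delta_k=O(k^{-1/6+\eps})$. The argument of Section~\ref{key5} is not available there, because the series \eqref{F} converges absolutely only when $n\ge5$.

\end{document}
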